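\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsfonts}
\usepackage{cite}
\usepackage{fullpage}
\usepackage{hyperref}

\title{Ramsey Goodness at the Kohayakawa--Kreuter Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\D{\mathcal{D}}
\def\eps{\varepsilon}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\begin{abstract}
Write $G \to (H,F)$ if colouring the edges of $G$ blue and red always creates a blue $H$ or a red $F$. Let $H$ be a fixed graph, and let $F$ be an $n$-vertex graph with bounded degree and bandwidth $o(n)$. We prove that
$$G\big((1+\eps)(\chi(H)-1)n,\,p\big) \to (H,F)$$
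with high probability if $p \ge Cn^{-1/m_2(H,F)}$, where $m_2(H,F)$ is the asymmetric $2$-density of Kohayakawa and Kreuter. This extends theorems of Moreira for paths, and of Ara\'ujo, Moreira and Pavez-Sign\'e for trees, and it gives the order of the threshold for grids and for powers of paths and cycles versus any $H$. We deduce it from a general transference theorem, which also shows that the $1$-statement of the R\"odl--Ruci\'nski theorem holds, with no logarithmic loss, for every bounded-degree graph of linear size. The main tool is an extension of the Janson--\L uczak--Ruci\'nski inequality to almost spanning graphs of bounded degree.
\end{abstract}

\maketitle

\section{Introduction}

The notation $G \to (F_1,\ldots,F_k)$ means that whenever the edges of $G$ are coloured with $1,\ldots,k$, there is an $i$ such that colour $i$ contains a copy of $F_i$. When $k=2$ we call the first colour blue and the second red, and the least $N$ with $K_N \to (H,F)$ is the \emph{Ramsey number} $R(H,F)$. Throughout, the graphs that we look for have at least one edge.

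For a fixed graph $F$ containing a cycle, R\"odl and Ruci\'nski~\cite{RR} proved that the threshold for the event $G(n,p) \to (F,\ldots,F)$ is $n^{-1/m_2(F)}$, where
$$m_2(F) := \max\bigg\{ \frac{e(J)-1}{v(J)-2} : J \subset F,\ v(J) \ge 3 \bigg\}.$$
(If $F$ is a forest, we set $m_2(F) := 1$.) For two different graphs, Kohayakawa and Kreuter~\cite{KK} introduced the parameter
$$m_2(H,F) := \max\bigg\{ \frac{e(J)}{v(J)-2+1/m_2(F)} : J \subset H,\ e(J) \ge 1 \bigg\},$$
and conjectured that the threshold is $n^{-1/m_2(H,F)}$ whenever $m_2(H) \ge m_2(F) > 1$. Mousset, Nenadov and Samotij~\cite{MNS} proved the $1$-statement, and Christoph, Martinsson, Steiner and Wigderson~\cite{CMSW} completed the proof of the $0$-statement. We use the notation $m_2(H,F)$ whichever of the two graphs is denser. The fraction in its definition is a mediant, so
\begin{equation}\label{eq:mediant}
m_2(F) \le m_2(H,F) \le \max\{m_2(H),m_2(F)\},
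\end{equation}
and the first inequality is strict if and only if $m_2(H) > m_2(F)$.

Less is known when the target graph occupies a positive proportion of the vertices. Beck~\cite{Beck} showed that $G(Cn,C/n) \to (P_n,P_n)$, and Letzter~\cite{L} reduced the number of vertices to $(1+\eps)R(P_n,P_n)$. For an arbitrary $n$-vertex graph $F$ of maximum degree $\Delta$, Kohayakawa, R\"odl, Schacht and Szemer\'edi~\cite{KRSS} proved that $G(Cn,p) \to (F,F)$ if $p \ge C(\log n/n)^{1/\Delta}$. Very recently Campos, Dahia, Marciano and Mota~\cite{CDMM}, using a container lemma of Campos and Cheng~\cite{CC}, showed that $p \ge Cn^{-1/m_2(F)}(\log n)^3$ suffices, as does $p \ge Cn^{-2/(\Delta+2)}$. They expressed the belief that the logarithmic factor is not needed.

Ramsey numbers themselves are known exactly for many sparse graphs. If $F$ is connected and has $n$ vertices, then $\chi(H)-1$ disjoint red cliques show that $R(H,F) > (\chi(H)-1)(n-1)$. Chv\'atal~\cite{Ch} proved that
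\begin{equation}\label{eq:Chvatal}
R(K_{r+1},T) = r\big(v(T)-1\big)+1
\end{equation}
for every tree $T$, and this led Burr and Erd\H{o}s~\cite{BE} to the study of \emph{$H$-good} graphs. These are the connected graphs $F$ with $R(H,F) = (\chi(H)-1)(n-1)+\sigma(H)$, where $\sigma(H)$ is the smallest possible size of a class in a proper $\chi(H)$-colouring of $H$. Bounded degree alone does not imply goodness, since expanders can fail to be good. However, Allen, Brightwell and Skokan~\cite{ABS} proved that large connected graphs with bounded degree and bandwidth $o(n)$ are $H$-good for every $H$. (The \emph{bandwidth} of $F$ is the least $b$ for which $V(F)$ has an ordering with adjacent vertices at most $b$ places apart.) Their theorem covers, for example, planar graphs of bounded degree, see~\cite{BPTW}.

Moreira~\cite{M} asked how sparse a random graph can be while retaining this phenomenon, and proved that the threshold for $G((1+\eps)rn,p) \to (K_{r+1},P_n)$ is $n^{-2/(r+1)}$. He proposed replacing the clique by an arbitrary fixed graph, and the path by an arbitrary graph of bounded degree and bandwidth $o(n)$. Ara\'ujo, Moreira and Pavez-Sign\'e~\cite{AMP} treated cliques versus trees of bounded degree. Both proofs rely on embedding trees in expanders, a tool that is not available for graphs with short cycles.

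Our first theorem makes both extensions at once. Since $m_2(K_{r+1},P_n) = (r+1)/2$, it identifies Moreira's threshold as a case of the Kohayakawa--Kreuter threshold.

\begin{thm}\label{thm:good}
For every graph $H$, and every $\Delta \ge 2$ and $\eps > 0$, there exist $\beta,C > 0$ with the following property. Let $F$ be a graph with $n$ vertices, maximum degree at most $\Delta$ and bandwidth at most $\beta n$. If $p \ge Cn^{-1/m_2(H,F)}$, then
$$G\big((1+\eps)(\chi(H)-1)n,\,p\big) \to (H,F)$$
with high probability as $n \to \infty$. The same is true if $p \ge Cn^{-1/m_2(F,H)}\log n$.
\end{thm}

Here and below, all estimates are uniform in the choice of the large graphs. The last sentence of the theorem is of interest only when $m_2(F) > m_2(H)$.

Suppose that $F$ is connected and $H$ contains a cycle. Then the number of vertices in Theorem~\ref{thm:good} is asymptotically optimal even for $p=1$, and we will see in Section~\ref{sec:zero} that the smaller of the two bounds on $p$ always has the correct exponent. The bound $Cn^{-1/m_2(H,F)}$ is moreover optimal up to the value of $C$ if $m_2(F)$ is attained by a subgraph with at least $\log n$ edges, or if it is attained by a subgraph of bounded size and $m_2(F) \le m_2(H)$. The first case includes trees, grids, planar triangulations, and powers of paths and cycles. For instance, if $r \ge 2$, then the threshold for $K_{r+1}$ versus the $\sqrt n \times \sqrt n$ grid is $n^{-(2r-1)/(r^2+r)}$.

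Theorem~\ref{thm:good} follows from a transference theorem, in which the bandwidth plays no role and all of the graphs may be large. Let us say that $K_n$ is \emph{$\eta$-robustly Ramsey} for $(F_1,\ldots,F_k)$ if $\Gamma \to (F_1,\ldots,F_k)$ for every $n$-vertex graph $\Gamma$ with minimum degree at least $(1-\eta)n$.

\begin{thm}\label{thm:transfer}
For all $k,h,\Delta \ge 2$ and $\eps,\eta > 0$ there exists $C > 0$ with the following property. Let $F_1,\ldots,F_k$ be graphs with at most $n$ vertices and maximum degree at most $\Delta$, such that $m_2(F_2) \ge \cdots \ge m_2(F_k)$ and $K_n$ is $\eta$-robustly Ramsey for $(F_1,\ldots,F_k)$. Suppose that either
\begin{itemize}
\item[$(a)$] $p \ge Cn^{-1/m_2(F_1,F_2)}$, and $v(F_1) \le h$ or $m_2(F_1) \le m_2(F_2)$; or
\item[$(b)$] $p \ge Cn^{-1/m_2(F_1,F_2)}\log n$.
\end{itemize}
Then $G\big((1+\eps)n,p\big) \to (F_1,\ldots,F_k)$ with high probability as $n \to \infty$.
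\end{thm}

In particular, for each given $F$ the logarithmic factor in the theorem of Campos, Dahia, Marciano and Mota can be removed.

\begin{cor}\label{cor:RR}
For all $k,\Delta \ge 2$ there exists $C > 0$ such that, if $F$ has $n$ vertices and maximum degree at most $\Delta$, and $p \ge Cn^{-1/m_2(F)}$, then with high probability every $k$-colouring of the edges of $G(Cn,p)$ contains a monochromatic copy of $F$.
\end{cor}

The main new ingredient is a bound on the probability that a random graph fails to contain a large subgraph. For fixed $F$ a bound of this form is a classical theorem of Janson, \L uczak and Ruci\'nski~\cite{JLR}. We state here the simplest case; for the general one see Theorem~\ref{thm:frame}.

\begin{thm}\label{thm:JLR}
For every $\Delta \ge 2$ and $\eps > 0$ there exists $C > 0$ such that the following holds for all large $n$. Let $F$ have $n$ vertices and maximum degree at most $\Delta$, let $0 < p \le 1/C$, and set $\Phi := \min\{ n^{v(J)}p^{e(J)} : J \subset F,\ e(J) \ge 1\}$. If $\Phi \ge n$, then
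$$\P\big( F \not\subset G((1+\eps)n,Cp) \big) \le e^{-\Phi}.$$
\end{thm}

Thus every almost spanning graph $F$ of bounded degree appears at density $Cn^{-1/m_1(F)}$, where $m_1(F) := \max_J e(J)/(v(J)-1)$. Arguments based on the general threshold theorems of~\cite{FKNP,PP}, or on their large deviation counterpart in~\cite{CC} (which is used in~\cite{CDMM,CMMR}), lose at least a logarithmic factor here. Our proof does not use these theorems.

We now outline the proofs. To prove Theorem~\ref{thm:JLR}, we condition the random graph to be $F$-free and build $F$ one vertex or edge at a time. We show that each step decreases the \emph{second moment} of the normalised number of partial copies by at most a constant factor, which is absurd once $F$ is complete. The induction is in the style of Rosenfeld's counting method~\cite{Ros,WW}, which was applied to embeddings in dense graphs in~\cite{CDMM}. The point of the second moment is that it describes two partial copies which are independent given the random graph. The induction hypothesis implies that the two copies rarely need the same next edge. That edge is therefore spread over many pairs, whereas few pairs would complete a copy of $F$. To deduce Theorem~\ref{thm:transfer} we combine this bound with the hard-core container lemma of Campos and Samotij~\cite{CS}. Theorem~\ref{thm:good} then reduces to a statement about nearly complete graphs.

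Section~\ref{sec:zero} contains the $0$-statements. We prove Theorem~\ref{thm:JLR} in Section~\ref{sec:JLR}, Theorem~\ref{thm:transfer} and Corollary~\ref{cor:RR} in Section~\ref{sec:transfer}, and Theorem~\ref{thm:good} in Section~\ref{sec:good}. Some open problems are collected in Section~\ref{sec:open}. Logarithms are natural, and we ignore rounding where it is harmless.

\section{Colourings: the 0-statements}\label{sec:zero}

Let us call a subgraph $J \subset F$ \emph{densest} if $v(J) \ge 3$ and $(e(J)-1)/(v(J)-2) = m_2(F)$. When there is a large densest subgraph, a simple colouring suffices.

\begin{prop}\label{prop:zero}
For every graph $H$, and every $\Delta \ge 2$ and $A \ge 1$, there exists $c > 0$ such that the following holds. Let $F$ have $n$ vertices and maximum degree at most $\Delta$, and let $J$ be a densest subgraph of $F$. If $0 < x \le 1$ and $p \le cxn^{-1/m_2(H,F)}$, then
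$$\P\big( G(An,p) \to (H,F) \big) \le n^2x^{e(J)}.$$
\end{prop}

\begin{proof}
Set $h := v(H)$, $q := n^{-1/m_2(F)}$ and $t := qn^2 \ge n$. Let $H' \subset H$ attain the maximum in the definition of $m_2(H,F)$, so that $n^{v(H')}p^{e(H')} \le (cx)^{e(H')}t$. Take a maximal family of edge-disjoint copies of $H'$ in $G(An,p)$, colour their edges red, and colour all other edges blue. There is no blue $H$, so it suffices to bound the expected number of red copies of $J$.

The family partitions the edges of any red copy of $J$ into pieces $J_1,\ldots,J_s$, each isomorphic to a subgraph of $H'$. We regard pieces as graphs without isolated vertices, and write $\omega(J_i)$ for the number of components of $J_i$. Applying the definition of $m_2(F)$ to each component gives $n^{v(J_i)}q^{e(J_i)} \ge t^{\omega(J_i)}$. Hence, if $c \le 1$, the expected number of copies of $H'$ containing a given copy of $J_i$ is at most
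$$h^h(An)^{v(H')-v(J_i)}p^{e(H')} \le (cxq)^{e(J_i)}w(J_i), \qquad \text{where } w(J_i) := (Ah)^hn^{1-\omega(J_i)}.$$
Edge-disjoint copies appear independently. So the probability that a given copy of $J$ is red, with a given partition, is at most $(cxq)^{e(J)}\prod_i w(J_i)$.

Each edge $f$ of $J$ lies in $O(n^{\omega-1})$ possible pieces with $\omega$ components, since $J$ has bounded degree. Assigning each piece to one of its edges, we see that the sum of $\prod_i w(J_i)$ over all partitions is at most
$$\prod_{f \in E(J)} \Big( 1+\sum_{J' \ni f} w(J') \Big) \le K^{e(J)}$$
for some $K = K(H,\Delta,A) \ge 1$, where $J'$ runs over the possible pieces. Now set $c := 1/(A^2K)$. Since $v(J) \le 2e(J)$ and $n^{v(J)}q^{e(J)} = t$, the expected number of red copies of $J$ is at most $(An)^{v(J)}(cxqK)^{e(J)} \le tx^{e(J)} \le n^2x^{e(J)}$.
\end{proof}

For subgraphs of bounded size we use the $0$-statement of the Kohayakawa--Kreuter conjecture.

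\begin{thm}[Christoph, Martinsson, Steiner and Wigderson~\cite{CMSW}]\label{thm:CMSW}
Let $H_1$ and $H_2$ be fixed graphs with $m_2(H_1) \ge m_2(H_2) > 1$. There exists $c > 0$ such that if $p \le cn^{-1/m_2(H_1,H_2)}$, then $G(n,p) \not\to (H_1,H_2)$ with high probability.
\end{thm}

Together these give the sharpness claimed in the Introduction.

\begin{cor}\label{cor:zero}
Fix a graph $H$ containing a cycle, and constants $\Delta,A,L \ge 2$ and $\xi > 0$. There exists $c > 0$ such that, if $F$ is a connected $n$-vertex graph of maximum degree at most $\Delta$, then $G(An,p) \not\to (H,F)$ with high probability in each of the following cases:
\begin{itemize}
\item[$(a)$] $p \le cn^{-1/m_2(H,F)}$, and $F$ has a densest subgraph with at least $\log n$ edges;
\item[$(b)$] $p \le cn^{-1/m_2(H,F)}$, $m_2(F) \le m_2(H)$, and $F$ has a densest subgraph with at most $L$ edges;
\item[$(c)$] $p \le n^{-\xi}\min\{n^{-1/m_2(H,F)},n^{-1/m_2(F,H)}\}$.
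\end{itemize}
\end{cor}

\begin{proof}
For $(a)$, take $x = e^{-3}$ in Proposition~\ref{prop:zero}. A tree is a densest subgraph of itself, so from now on we may assume that $m_2(F) > 1$. For $(b)$, apply Theorem~\ref{thm:CMSW} to $H$ and the densest subgraph, for which there are boundedly many possibilities.

For $(c)$, suppose first that $m_2(F) \le m_2(H)$, and let $J$ be densest. If $e(J) \ge 6/\xi$, use Proposition~\ref{prop:zero} with $x = n^{-\xi/2}$, and otherwise use $(b)$ with $6/\xi$ in place of $L$. If $m_2(F) > m_2(H)$, let $J \subset F$ attain $m_2(F,H)$. The expected number of copies of $J$ is at most $n^2(A^2n^{-\xi})^{e(J)}$. This tends to zero if $e(J) \ge 6/\xi$, and then we colour every edge red. Otherwise $J$ has bounded size and $m_2(J,H) = m_2(F,H) > m_2(H)$. Hence $m_2(J) > m_2(H)$ by~\eqref{eq:mediant}, and Theorem~\ref{thm:CMSW} applies to $(J,H)$.
\end{proof}

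\section{An exponential bound: the proof of Theorem~\ref{thm:JLR}}\label{sec:JLR}

We will need a version of Theorem~\ref{thm:JLR} for random subgraphs of a dense graph. Fix $\Delta \ge 2$, and for $0 < d \le 1/2$ set
$$\kappa(d) := \frac{d^{\Delta+1}}{8\Delta \cdot 4^\Delta}.$$
For sets $A$ and $B$ of vertices of a graph $\Gamma$, let $e(A,B)$ count the ordered pairs $(a,b) \in A \times B$ that form an edge. We call a pair $(W,W')$ of vertex sets \emph{$d$-dense} if $e(A,B) \ge d|A||B|$ for all $A \subset W$ and $B \subset W'$ with $|A| \ge \kappa(d)|W|$ and $|B| \ge \kappa(d)|W'|$. We allow $W = W'$.

If $\Gamma$ has $N$ vertices, then a \emph{$(d,\rho)$-frame} for $F$ in $\Gamma$ is a family $(W_x)_{x \in V(F)}$ of subsets of $V(\Gamma)$ such that:
\begin{itemize}
\item any two of the sets are equal or disjoint, and each has size at least $\rho N$;
\item for each $x \in V(F)$, at most $(1-d)|W_x|$ vertices $y \in V(F)$ have $W_y = W_x$;
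\item the pair $(W_x,W_y)$ is $d$-dense for each $xy \in E(F)$.
\end{itemize}

\begin{thm}\label{thm:frame}
For every $\Delta \ge 2$, $0 < d \le 1/2$ and $0 < \rho \le 1$ there exists $C \ge 1$ such that the following holds. Let $F$ have maximum degree at most $\Delta$, and let $\Gamma$ be a graph on $[N]$ containing a $(d,\rho)$-frame for $F$. If $0 < p \le 1/C$ and $t \ge v(F)$ satisfy
\begin{equation}\label{eq:Phi}
N^{v(J)}p^{e(J)} \ge t \qquad \text{for every } J \subset F \text{ with } e(J) \ge 1,
\end{equation}
then $\P\big( F \not\subset \Gamma \cap G(N,Cp) \big) < e^{-t}$.
\end{thm}

Theorem~\ref{thm:JLR} follows at once: assuming that $\eps \le 1$, take $N = (1+\eps)n$, $\Gamma = K_N$, $d = \eps/2$, $t = \Phi$, and $W_x = [N]$ for every $x$.

We turn to the proof of Theorem~\ref{thm:frame}. Set $\kappa := \kappa(d)$, and
$$\tau := \frac{d^{\Delta+1}}{2}, \quad M := \frac{4^\Delta}{\tau}, \quad K := 3\log M+2, \quad \xi := \frac{1}{24K\Delta^3}, \quad C := \frac{12\Delta^2M^2}{\rho^2\xi}.$$
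Note that $\Delta\kappa M = 1/4$ and $K \ge \Delta$. Put $q := Cp$ and $\Gamma_s := \Gamma \cap G(N,s)$. We identify graphs on $[N]$ with their edge sets, and write $\D$ for the family of $F$-free subgraphs of $\Gamma$. Suppose, for a contradiction, that
\begin{equation}\label{eq:contra}
\P(\Gamma_q \in \D) \ge e^{-t}.
\end{equation}

\subsection{The conditioned random graph}

Let $\lambda := 2Kt/q$, and let $Z$ be the random member of $\D$ with distribution
$$\P(Z = Z_0) = \frac{1}{\Lambda}\int_{q/2}^q e^{\lambda s}\,\P(\Gamma_s = Z_0)\,ds \qquad (Z_0 \in \D),$$
where $\Lambda$ is the normalising constant. The purpose of averaging over $s$ will appear in Claim~\ref{claim:closed}. Since $\D$ is a decreasing family, \eqref{eq:contra} gives
\begin{equation}\label{eq:Lambda}
\Lambda \ge e^{-t} \cdot \frac{e^{2Kt}-e^{Kt}}{\lambda} \ge \frac{e^{(2K-2)t}}{\lambda} = \frac{e^{Kt}M^{3t}}{\lambda}.
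\end{equation}

For $A \subset E(\Gamma)$ set $g_A(s) := \P(\Gamma_s \cup A \in \D)$, so that
$$\P(A \subset Z) = \frac1\Lambda\int_{q/2}^q e^{\lambda s}s^{|A|}g_A(s)\,ds.$$
As $g_A(s)$ is decreasing in $A$, we have
\begin{equation}\label{eq:delete}
\P(A \cup B \subset Z) \le q^{|B \setminus A|}\,\P(A \subset Z)
\end{equation}
for all $A,B \subset E(\Gamma)$. In the other direction, for every $f \in E(\Gamma)$ we have
\begin{equation}\label{eq:insert}
\P(A \cup \{f\} \subset Z) \ge \frac q2 \cdot \P\big( A \subset Z \text{ and } f \notin \cl(Z) \big),
\end{equation}
where $\cl(Z) := \{ f \in E(\Gamma) : Z \cup \{f\} \notin \D \}$ is the set of \emph{closed} edges. This is trivial if $f \in A$. Otherwise it holds because the probability that $A \subset \Gamma_s$ and $\Gamma_s \cup \{f\} \in \D$ equals $s^{|A|}g_{A \cup \{f\}}(s)$, and $s \ge q/2$.

For real functions $Y$ and $Y'$ on the subgraphs of $\Gamma$, we write $\langle Y,Y' \rangle := \E[Y(Z)Y'(Z)]$ and $\|Y\|^2 := \langle Y,Y \rangle$.

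\subsection{Partial copies}

A \emph{state} is a pair $(U,S)$ with $U \subset V(F)$ and $S \subset E(F[U])$. Let $\Omega_U$ be the set of embeddings $\phi$ of $F[U]$ into $\Gamma$ such that $\phi(x) \in W_x$ for each $x \in U$, and define
$$Y_{U,S}(Z) := w_{U,S} \cdot \big|\{ \phi \in \Omega_U : \phi(S) \subset Z \}\big|, \qquad \text{where } w_{U,S} := q^{-|S|}\prod_{x \in U}|W_x|^{-1}.$$
Thus every edge of $F[U]$ must be mapped into $\Gamma$, but only those of $S$ must be mapped into $Z$.

\begin{lemma}\label{lem:step}
For every state $(U,S)$,
\begin{itemize}
\item[$(a)$] $\|Y_{U,S \cup \{f\}}\| \ge \|Y_{U,S}\|/4$ for each $f \in E(F[U]) \setminus S$;
\item[$(b)$] $\|Y_{U \cup \{x\},S}\| \ge \tau\|Y_{U,S}\|$ for each $x \in V(F) \setminus U$.
\end{itemize}
\end{lemma}

Since $Y_{\emptyset,\emptyset} = 1$, the lemma implies that $\|Y_{V(F),E(F)}\| > 0$. This is impossible, because $Z$ is always $F$-free. So Theorem~\ref{thm:frame} will follow once the lemma is proved.

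\begin{proof}[Proof of Lemma~\ref{lem:step}]
We use induction on $|U|+|S|$, and write $Y := Y_{U,S}$. For $I \subset U$, let $S_I$ be the set of edges of $S$ that do not meet $I$. The state $(U,S)$ is reached from $(U \setminus I,S_I)$ by adding $|I|$ vertices and then at most $\Delta|I|$ edges, and the induction hypothesis applies to each of these steps. Therefore
\begin{equation}\label{eq:IH}
\|Y_{U \setminus I,S_I}\| \le M^{|I|}\|Y\|.
\end{equation}
Taking $I = U$ shows that $\|Y\| \ge M^{-t} > 0$.

Define a probability measure $\Q$ on triples $(Z,\phi,\psi)$ as follows. Choose $Z$ from its original distribution reweighted by $Y(Z)^2/\|Y\|^2$. Then choose $\phi$ and $\psi$ independently and uniformly among the members of $\Omega_U$ that map $S$ into $Z$. A given pair $(\phi,\psi) \in \Omega_U^2$ has probability
\begin{equation}\label{eq:Q}
\Q(\phi,\psi) = \frac{w_{U,S}^2}{\|Y\|^2} \cdot \P\big( \phi(S) \cup \psi(S) \subset Z \big).
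\end{equation}
The first claim bounds the probability of events that restrict $\phi$ on a set $I$.

\begin{claim}\label{claim:pin}
Let $I \subset U$, let $j,b \ge 0$, and let $\mathcal B \subset \Omega_U^2$. Suppose that
\begin{itemize}
\item for each $(\phi,\psi) \in \mathcal B$, at most $j$ edges of $S \setminus S_I$ are mapped by $\phi$ into $\psi(S)$;
\item for each choice of $\psi$ and $\phi|_{U \setminus I}$, at most $b\prod_{x \in I}|W_x|$ choices of $\phi|_I$ give a pair in $\mathcal B$.
\end{itemize}
Then $\Q(\mathcal B) \le bq^{-j}M^{|I|}$.
\end{claim}

\begin{proof}[Proof of claim]
By~\eqref{eq:delete}, each pair in $\mathcal B$ satisfies
$$\P\big( \phi(S) \cup \psi(S) \subset Z \big) \le q^{|S \setminus S_I|-j}\,\P\big( \phi(S_I) \cup \psi(S) \subset Z \big).$$
Sum this over $\mathcal B$, using~\eqref{eq:Q} and the identity $w_{U \setminus I,S_I} = w_{U,S}\,q^{|S \setminus S_I|}\prod_{x \in I}|W_x|$. We obtain
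$$\Q(\mathcal B) \le bq^{-j} \cdot \frac{\langle Y_{U \setminus I,S_I},Y \rangle}{\|Y\|^2}.$$
The claim follows from the Cauchy--Schwarz inequality and~\eqref{eq:IH}.
\end{proof}

Next we show that the two partial copies rarely collide.

\begin{claim}\label{claim:collide}
For all $f,f' \in E(F[U])$,
$$\Q\big( \phi(f) = \psi(f') \big) \le \begin{cases} \xi/t & \text{if } f \in S, \\ \xi q/t & \text{if } f \notin S. \end{cases}$$
\end{claim}

\begin{proof}[Proof of claim]
Suppose that $\phi(f) = \psi(f')$. Consider the graph formed by $f$ and the edges of $S$ that $\phi$ maps into $\psi(S)$, and let $J$ be its component containing $f$. Then $\theta := \psi^{-1} \circ \phi$ is defined on $V(J)$, and is an embedding of $J$ into $F$ that takes $f$ to $f'$. By the standard bound on the number of connected sets through a given vertex, applied in the line graph of $F$, there are at most $(6\Delta)^\ell$ choices of $J$ with $\ell$ edges. Given $J$, there are at most $2\Delta^{v(J)-2} \le \Delta^\ell$ choices of $\theta$.

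Fix $(J,\theta)$, let $\mathcal B$ be the set of pairs giving rise to it, and put $I := V(J)$. On $\mathcal B$ the map $\psi$ determines $\phi|_I$, so we may take $b = (\rho N)^{-v(J)}$ in Claim~\ref{claim:pin}. Every edge of $S$ that meets $I$ and is mapped into $\psi(S)$ belongs to $J$. We may therefore take $j = \ell$, and if $f \notin S$ we may take $j = \ell-1$. By~\eqref{eq:Phi}, and since $v(J) \le 2\ell$,
$$bq^{-\ell}M^{|I|} \le \frac1t\bigg( \frac{M^2}{\rho^2C} \bigg)^\ell.$$
The claim follows, because $\sum_{\ell \ge 1}\big(6\Delta^2M^2/(\rho^2C)\big)^\ell = \sum_{\ell \ge 1}(\xi/2)^\ell \le \xi$.
\end{proof}

The last claim says that there are few closed edges, even after the reweighting.

\begin{claim}\label{claim:closed}
$\E_\Q|\cl(Z)| \le 6Kt/q$.
\end{claim}

\begin{proof}[Proof of claim]
Set $a(s) := \E\big[ Y(\Gamma_s)^2\,\mathbf 1_{\Gamma_s \in \D} \big]$. We first bound $a(q/2)$. Since $Y$ is increasing,
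$$a(q/2) \le \E\big[Y(\Gamma_q)^2\big] = \prod_{x \in U}|W_x|^{-2}\sum_{\phi,\psi \in \Omega_U}q^{-|\phi(S) \cap \psi(S)|}.$$
Group the pairs according to the graph $J$, without isolated vertices, formed by the edges of $S$ that $\phi$ maps into $\psi(S)$. If $J$ has $\omega$ components, then it has at most $v(F)^\omega\Delta^{v(J)}$ embeddings into $F$, and this bounds the number of choices of $\phi|_{V(J)}$ given $\psi$. Applying~\eqref{eq:Phi} to each component, we find that $J$ contributes at most
$$t^\omega\bigg( \frac{\Delta}{\rho N} \bigg)^{v(J)}q^{-e(J)} \le \bigg( \frac{\Delta^2}{\rho^2C} \bigg)^{e(J)} \le 1.$$
Hence
\begin{equation}\label{eq:boundary}
a(q/2) \le 2^{e(F)} \le M^t \le M^{3t}\|Y\|^2.
\end{equation}

Now write $Y(Z)^2 = \sum_A c_A\mathbf 1_{A \subset Z}$, where $c_A \ge 0$ and the sets $A$ have size at most $2e(F) \le \Delta t$. Then $a(s) = \sum_A c_As^{|A|}g_A(s)$. Each closed edge of $\Gamma_s \cup A$ is pivotal for the event $\Gamma_s \cup A \in \D$, so the Margulis--Russo formula gives
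$$\E\big[ |\cl(\Gamma_s \cup A)|\,\mathbf 1_{\Gamma_s \cup A \in \D} \big] \le -g_A'(s).$$
It follows that, for $q/2 \le s \le q$,
$$\E\big[ Y(\Gamma_s)^2|\cl(\Gamma_s)|\,\mathbf 1_{\Gamma_s \in \D} \big] \le -\sum_A c_As^{|A|}g_A'(s) \le -a'(s)+\frac{2\Delta t}{q}a(s).$$
Multiply by $e^{\lambda s}/\Lambda$ and integrate by parts, noting that $\int_{q/2}^q e^{\lambda s}a(s)\,ds = \Lambda\|Y\|^2$. We obtain
$$\|Y\|^2 \cdot \E_\Q|\cl(Z)| \le \frac{e^{Kt}a(q/2)}{\Lambda}+\Big( \lambda+\frac{2\Delta t}{q} \Big)\|Y\|^2.$$
By~\eqref{eq:Lambda} and~\eqref{eq:boundary}, the first term on the right is at most $\lambda\|Y\|^2$. Since $2\Delta t/q \le \lambda$, we conclude that $\E_\Q|\cl(Z)| \le 3\lambda$, as claimed.
\end{proof}

We can now prove $(a)$. Let $\pi_Z$ be the distribution of $\phi(f)$ given $Z$. Since $\phi$ and $\psi$ are independent and identically distributed given $Z$, we have $\E_\Q\sum_{u \in E(\Gamma)}\pi_Z(u)^2 = \Q(\phi(f) = \psi(f))$. By the Cauchy--Schwarz inequality and Claims~\ref{claim:collide} and~\ref{claim:closed},
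$$\Q\big( \phi(f) \in \cl(Z) \big) = \E_\Q\sum_{u \in \cl(Z)}\pi_Z(u) \le \bigg( \frac{6Kt}{q} \cdot \frac{\xi q}{t} \bigg)^{1/2} \le \frac12.$$
Therefore, by~\eqref{eq:insert},
\begin{align*}
\langle Y_{U,S \cup \{f\}},Y \rangle &= \frac{w_{U,S}^2}{q}\sum_{\phi,\psi \in \Omega_U}\P\big( \phi(S) \cup \psi(S) \cup \{\phi(f)\} \subset Z \big) \\
&\ge \frac{\|Y\|^2}{2} \cdot \Q\big( \phi(f) \notin \cl(Z) \big) \ge \frac{\|Y\|^2}{4},
\end{align*}
and $(a)$ follows by another application of Cauchy--Schwarz.

For $(b)$ we use the regularity argument of~\cite[Claim~3.4]{CDMM}, with $\Q$ in place of the uniform measure. Let $y_1,\ldots,y_r$ be the neighbours of $x$ in $U$. Given $\phi \in \Omega_U$, set
$$A_0 := W_x \setminus \phi(U) \qquad \text{and} \qquad A_i := A_{i-1} \cap N_\Gamma(\phi(y_i)) \quad \text{for } 1 \le i \le r.$$
Then $|A_0| \ge d|W_x|$, and $\phi$ has exactly $|A_r|$ extensions in $\Omega_{U \cup \{x\}}$. Say that $\phi$ \emph{fails at $i$} if $i$ is the least index with $|A_i| < d|A_{i-1}|$. If $\phi$ does not fail, then $|A_r| \ge 2\tau|W_x|$.

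Let $\mathcal E$ be the event that $\phi$ maps some edge of $S$ meeting $\{y_1,\ldots,y_r\}$ into $\psi(S)$. By Claim~\ref{claim:collide}, we have $\Q(\mathcal E) \le \Delta^2e(F)\xi/t \le 1/4$.

Suppose that $\phi$ fails at $i$. Define $A'$ in the same way as $A_{i-1}$, but starting from the set $W_x \setminus \phi(U \setminus \{y_i\})$. Then $A'$ is determined by the restriction of $\phi$ to $U \setminus \{y_i\}$, and $A_{i-1} \subset A' \subset A_{i-1} \cup \{\phi(y_i)\}$. In particular $|A'| \ge d^\Delta|W_x| \ge \kappa|W_x|$, and $\phi(y_i)$ has $|A_i| < d|A'|$ neighbours in $A'$. As $(W_x,W_{y_i})$ is $d$-dense, this leaves at most $\kappa|W_{y_i}|$ possibilities for $\phi(y_i)$. So Claim~\ref{claim:pin}, with $I = \{y_i\}$, $j = 0$ and $b = \kappa$, shows that the probability that $\phi$ fails at $i$ and $\mathcal E$ does not occur is at most $\kappa M$.

Altogether $\phi$ fails with probability at most $1/4+\Delta\kappa M = 1/2$, and hence
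$$\langle Y_{U \cup \{x\},S},Y \rangle = \|Y\|^2 \cdot \frac{\E_\Q|A_r|}{|W_x|} \ge \tau\|Y\|^2.$$
By Cauchy--Schwarz this gives $(b)$, completing the proof of the lemma and of Theorem~\ref{thm:frame}.
\end{proof}

We will also use the following deterministic special case, which is a form of the almost spanning blow-up lemma.

\begin{cor}\label{cor:dense}
Let $N$ be large in terms of $\Delta$, $d$ and $\rho$. If an $N$-vertex graph contains a $(d,\rho)$-frame for a graph $F$ of maximum degree at most $\Delta$, then it contains $F$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:frame} with $p = 1/C$ and $t = N$. Condition~\eqref{eq:Phi} holds if $N \ge C^\Delta$.
\end{proof}

\section{Transference: the proof of Theorem~\ref{thm:transfer}}\label{sec:transfer}

We begin by converting the robust Ramsey property into a statement about frames.

\begin{lemma}\label{lem:regularity}
For all $k,\Delta \ge 2$ and $0 < \eps,\eta \le 1$ there exist $d,\rho,\gamma > 0$ such that the following holds for large $n$ and $(1+\eps)n \le N \le 3n$. Suppose that $K_n$ is $\eta$-robustly Ramsey for $(F_1,\ldots,F_k)$, and that $X_1,\ldots,X_k$ are graphs on $[N]$ which together cover all but at most $\gamma N^2$ edges of $K_N$. Then some $X_i$ contains a $(d,\rho)$-frame for $F_i$.
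\end{lemma}

\begin{proof}
Set $d := \min\{\eps/8,1/(4k)\}$, and let $\gamma$ be small compared with $\kappa(d)$ and $\eta$. Szemer\'edi's regularity lemma for $k$ graphs gives a constant $\ell_1$ and a partition $[N] = V_0 \cup V_1 \cup \cdots \cup V_\ell$ with $1/\gamma \le \ell \le \ell_1$, $|V_0| \le \gamma N$ and $|V_1| = \cdots = |V_\ell|$, in which all but $\gamma\ell^2$ pairs of clusters are $\gamma$-regular in every $X_i$.

Call a pair of distinct clusters \emph{usable} if it is $\gamma$-regular in every $X_i$ and has density at least $1/2$ in $X_1 \cup \cdots \cup X_k$. Give each usable pair a colour $i$ such that its density in $X_i$ is at least $1/(2k)$; the pair is then $d$-dense in $X_i$. At most $9\gamma\ell^2$ pairs are not usable. Discard the at most $18\sqrt\gamma\,\ell$ clusters that lie in more than $\sqrt\gamma\,\ell$ such pairs.

Since $(1-d)(1-19\sqrt\gamma)N-\ell \ge n$, we can choose $n$ vertices from the remaining clusters, taking at most $(1-d)|V_j|$ from each $V_j$. Join two chosen vertices if their clusters form a usable pair, and give the edge the colour of that pair. Each vertex has degree at least $n-(\sqrt\gamma\,\ell+1)N/\ell \ge (1-\eta)n$, so there is a copy of some $F_i$ in colour $i$. Letting $W_x$ be the cluster that contains the image of $x$, we obtain a frame for $F_i$ in $X_i$ with $\rho := 1/(2\ell_1)$.
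\end{proof}

The next lemma is the hard-core container lemma of Campos and Samotij~\cite{CS}, specialised to $F$-free graphs. We need the freedom to reveal the fingerprint in any order, so we include its short proof.

\begin{lemma}\label{lem:containers}
Let $F$ be a graph and let $0 < q,\alpha \le 1/2$. To each $F$-free graph $S$ on $[N]$ one can assign a graph $\mathcal C(S) \supset S$ on $[N]$ so that:
\begin{itemize}
\item[$(a)$] if $\{f_1,\ldots,f_j\}$ is $F$-free and $f_i \notin \mathcal C(\{f_1,\ldots,f_{i-1}\})$ for each $i$, then $j \le qN^2/\alpha$;
\item[$(b)$] $\P\big( F \not\subset \mathcal C(S) \cap G(N,q) \big) \ge \exp(-\alpha qN^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g(S)$ be the probability that $S \cup G(N,q)$ is $F$-free, and set
$$\mathcal C(S) := \big\{ f \in E(K_N) : g(S \cup \{f\}) \ge (1-\alpha)g(S) \big\}.$$
In $(a)$ we have $e^{-qN^2} \le (1-q)^{\binom N2} \le g(\{f_1,\ldots,f_j\}) \le (1-\alpha)^j$, which gives the bound on $j$.

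For $(b)$, let $Z$ be $G(N,q)$ conditioned on the event that $S \cup G(N,q)$ is $F$-free. Reveal the edges of $\mathcal C(S)$ one at a time, and let $q_f$ be the conditional probability that $f \in Z$ when its turn comes. Then $q_f \le q$, as the conditioning event is decreasing, and $\E[q_f] = qg(S \cup \{f\})/g(S) \ge (1-\alpha)q$. By convexity, the relative entropy of a Bernoulli variable of mean $q_f$ with respect to one of mean $q$ is at most $(1-q_f/q)\log\frac1{1-q} \le 2(q-q_f)$. By the chain rule, the relative entropy of $\mathcal C(S) \cap Z$ with respect to $\mathcal C(S) \cap G(N,q)$ is therefore at most $\alpha qN^2$. But $\mathcal C(S) \cap Z$ is always $F$-free, so this relative entropy is at least $-\log\P(F \not\subset \mathcal C(S) \cap G(N,q))$.
\end{proof}

The use of containers for random Ramsey problems goes back to Nenadov and Steger~\cite{NS}. When $F_1$ has bounded size, we avoid a logarithmic loss by taking the fingerprints only from edges that lie in copies of $F_1$. This idea underlies the work of Mousset, Nenadov and Samotij~\cite{MNS}.

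\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
We may assume that $\eps,\eta \le 1$. Let $N := \lceil(1+\eps)n\rceil$, let $d,\rho,\gamma$ be given by Lemma~\ref{lem:regularity}, and let $C_0$ be the constant given by Theorem~\ref{thm:frame}. Set
$$m := m_2(F_2), \qquad q_0 := N^{-1/m}, \qquad p_0 := N^{-1/m_2(F_1,F_2)} \qquad \text{and} \qquad t := q_0N^2.$$
All of the densities involved lie between $1$ and $2\Delta$, so $N \le t = o(N^2)$ and $q_0 \le p_0 \le N^{-1/(2\Delta)}$. By the definitions of the densities, every graph $J$ with $e(J) \ge 1$ satisfies
\begin{equation}\label{eq:densities}
N^{v(J)}p_0^{e(J)} \ge t \ \text{ if } J \subset F_1, \qquad N^{v(J)}q_0^{e(J)} \ge t \ \text{ if } J \subset F_i \text{ for some } i \ge 2.
\end{equation}

For each $i \ge 2$, let $\mathcal C_i$ be given by Lemma~\ref{lem:containers}, applied to $F_i$ with $q = C_0q_0$ and $\alpha = 1/(2C_0)$. The lower bound in part $(b)$ of that lemma is $e^{-t/2}$. So by Theorem~\ref{thm:frame} and~\eqref{eq:densities}, no graph $\mathcal C_i(S)$ contains a $(d,\rho)$-frame for $F_i$.

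A \emph{fingerprint} is a tuple $\mathbf S = (S_2,\ldots,S_k)$ of edge-disjoint graphs on $[N]$ such that each $S_i$ is $F_i$-free. Define
$$X(\mathbf S) := K_N \setminus \big( \mathcal C_2(S_2) \cup \cdots \cup \mathcal C_k(S_k) \big),$$
and note that $X(\mathbf S)$ contains no edge of $\mathbf S$. Lemma~\ref{lem:regularity} now gives the following.
\begin{itemize}
\item[$(*)$] Any graph obtained from $X(\mathbf S)$ by deleting at most $\gamma N^2$ edges contains a $(d,\rho)$-frame for $F_1$.
\end{itemize}

Let $G := G(N,p)$. By monotonicity we may assume that $p = xC_0p_0$, where $x$ is a large constant under assumption $(a)$, and a large constant multiple of $\log n$ under assumption $(b)$. Suppose that $G$ has a colouring with no copy of any $F_i$ in colour $i$. Starting from the empty fingerprint, we will repeatedly choose an edge of $G \cap X(\mathbf S)$ of some colour $i \ge 2$, and add it to $S_i$. However these edges are chosen, Lemma~\ref{lem:containers}$(a)$ shows that the number of steps is at most
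$$T := 2kC_0^2t.$$
We will use the inequality $\sum_{j \le T}y^j/j! \le (ey/T)^T$, valid for $y \ge T$.

\medskip\noindent
\textbf{Case 1:} $m_2(F_1) \le m_2(F_2)$, or $(b)$ holds.

Choose the edges arbitrarily, for as long as possible. At the end $\mathbf S$ is contained in $G$, and $G \cap X(\mathbf S)$ has only colour $1$, so it is $F_1$-free. For a fixed fingerprint these two events are independent. By $(*)$ and Theorem~\ref{thm:frame}, applied with $xp_0$ and $xt$ in place of $p$ and $t$, the second has probability at most $e^{-xt}$. Hence
$$\P\big( G \not\to (F_1,\ldots,F_k) \big) \le \sum_{j \le T}\frac{(kN^2p)^j}{j!}\,e^{-xt} \le \bigg( \frac{2xp_0}{q_0} \bigg)^Te^{-xt}.$$
If $m_2(F_1) \le m_2(F_2)$ then $p_0 = q_0$ by~\eqref{eq:mediant}, and in general $p_0/q_0 \le N$. In both situations our choice of $x$ makes the right-hand side at most $e^{-t}$.

\medskip\noindent
\textbf{Case 2:} $v := v(F_1) \le h$.

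Mark each copy of $F_1$ in $K_N$ with probability $xt/(N^vp^{e(F_1)})$, independently of the other copies and of $G$; this number is at most $1$ by~\eqref{eq:densities}. Call a copy \emph{active} if it is marked and contained in $G$, which happens with probability $xt/N^v$.

We claim that if $X$ contains a $(d,\rho)$-frame for $F_1$, then
\begin{equation}\label{eq:Janson}
\P\big( X \text{ contains no active copy} \big) \le e^{-cxt}
\end{equation}
for some constant $c > 0$ that does not depend on $x$. First, $X$ contains $\Omega(N^v)$ copies of $F_1$. Indeed, embed the vertices one at a time, requiring that each step retains at least a $d$-proportion of the candidate set of every unembedded neighbour. This leaves at least $(d^\Delta-\Delta\kappa(d))|W_y|-h$ choices for each vertex $y$. So the expected number of active copies in $X$ is $\Theta(xt)$. Next, by~\eqref{eq:densities}, the expected number of pairs of distinct active copies that share an edge is at most a constant multiple of
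$$\sum_{J \subset F_1,\ e(J) \ge 1}\frac{(xt)^2}{N^{v(J)}p^{e(J)}} = O(xt).$$
Janson's inequality, applied to the edges and the marks together, gives~\eqref{eq:Janson}.

Now choose the edges of the fingerprint as follows. While $X(\mathbf S)$ contains an active copy that is edge-disjoint from all copies selected so far, select one. It has an edge of some colour $i \ge 2$, which we add to $S_i$. When the process stops, after $j \le T$ steps, we record the \emph{unordered} set of $j$ triples (copy, edge, colour).

There are at most $(kh^2N^v)^j/j!$ possible records of size $j$. Each determines $\mathbf S$, and also the graph $X$ obtained from $X(\mathbf S)$ by deleting the edges of the recorded copies. Since $h^2T = o(N^2)$, it follows from $(*)$ that $X$ contains a $(d,\rho)$-frame for $F_1$. For the record to occur, its $j$ copies must be active and $X$ must contain no active copy. These $j+1$ events depend on disjoint sets of edges and marks. Hence, by~\eqref{eq:Janson},
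$$\P\big( G \not\to (F_1,\ldots,F_k) \big) \le \sum_{j \le T}\frac{(kh^2xt)^j}{j!}\,e^{-cxt} \le (2h^2x)^Te^{-cxt} \le e^{-t},$$
provided that $x$ is large enough. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:RR}]
By the theorems of Ramsey and Tur\'an, there exists $\eta > 0$ such that every large complete graph is $\eta$-robustly Ramsey for $(K_{\Delta+1},\ldots,K_{\Delta+1})$. Let $d,\rho,\gamma$ be given by Lemma~\ref{lem:regularity} with $\eps = 1$, and set $N := 2\lceil n/\rho\rceil$. In any $k$-colouring of an $N$-vertex graph with minimum degree at least $(1-\gamma)N$, some colour contains a $(d,\rho)$-frame for $K_{\Delta+1}$. The sets of this frame have size at least $2n$, so a proper $(\Delta+1)$-colouring of $F$ turns it into a frame for $F$. By Corollary~\ref{cor:dense}, $K_N$ is therefore $\gamma$-robustly Ramsey for $(F,\ldots,F)$, and Theorem~\ref{thm:transfer}$(a)$ applies.
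\end{proof}

We remark that Case~1 works, with $p_0 = q_0$, for any real $m$ with $\max_i m_2(F_i) \le m \le 2\Delta$, and has failure probability at most $\exp(-n^{2-1/m})$. If $m > 1$ is fixed, this permits a union bound over the $n^{O(n)}$ choices of $F_1,\ldots,F_k$. So for $p \ge Cn^{-1/m}$, with high probability every $k$-colouring of $G(Cn,p)$ has a single colour containing all $n$-vertex graphs with maximum degree at most $\Delta$ and $2$-density at most $m$.

\section{Robust goodness: the proof of Theorem~\ref{thm:good}}\label{sec:good}

It remains to verify the hypothesis of Theorem~\ref{thm:transfer}. The following proposition is an approximate but robust form of the theorem of Allen, Brightwell and Skokan~\cite{ABS}. As in their work, we cover most of the vertices by essentially red sets, and then find a long path in an auxiliary graph on these sets.

\begin{prop}\label{prop:robust}
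Let $H$ be a graph with $\chi(H) = r+1$, let $\Delta \ge 2$ and let $0 < \eps \le 1$. There exist $\beta,\eta > 0$ such that the following holds for large $n$ and $N := \lceil(1+\eps)rn\rceil$. If $F$ has $n$ vertices, maximum degree at most $\Delta$ and bandwidth at most $\beta n$, then $K_N$ is $\eta$-robustly Ramsey for $(H,F)$.
\end{prop}

\begin{proof}
Let $h := v(H)$. We may assume that $\Delta \ge h$. Set
$$d := \frac{\eps}{10}, \qquad \kappa := \kappa(d), \qquad d_1 := \frac{\kappa^2}{40}, \qquad \kappa_1 := \kappa(d_1), \qquad \gamma := \frac{\kappa^2\kappa_1^2}{40},$$
and let $s := \lfloor \gamma^h\eps n/4 \rfloor$ and $a := \lfloor \kappa_1s/2 \rfloor \ge \kappa_1s/3$. Choose $\eta$ and $\beta$ so that $\eta N \le \gamma s$ and $\beta n \le a/2$ for all large $n$.

Consider a colouring, with no blue $H$, of an $N$-vertex graph with minimum degree at least $(1-\eta)N$. Write $\bar e(A,B)$ for the number of ordered pairs in $A \times B$ that are not red edges. Observe that if $\bar e(A,B) \le \kappa^2|A||B|/2$, then $(A,B)$ is $d$-dense in the red graph.

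We first show that every set $V$ of at least $\eps n/4$ vertices contains a set $U$ of size $s$ with
\begin{equation}\label{eq:inside}
\bar e(U,U) \le 2\gamma s^2 \le \kappa^2a^2/2.
\end{equation}
While some vertex of $V$ has more than $\gamma|V|$ blue neighbours in $V$, replace $V$ by the set of these neighbours. There is no blue $K_h$, so this stops after fewer than $h$ steps, with $|V| \ge s$. By averaging, some $s$-subset $U$ of the final set spans at most $\gamma s^2$ blue ordered pairs. It also spans at most $\eta Ns \le \gamma s^2$ non-adjacent ordered pairs, which proves~\eqref{eq:inside}. We can therefore choose disjoint $s$-sets $U_1,\ldots,U_k$ satisfying~\eqref{eq:inside}, with $ks \ge (1+3\eps/4)rn$.

Say that $U_i$ and $U_j$ are \emph{linked} if $(U_i,U_j)$ is not $d_1$-dense in the blue graph. In this case, by averaging, there are sets $A \subset U_i$ and $B \subset U_j$ of size $2a$ with blue density less than $d_1$ between them, and so
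\begin{equation}\label{eq:link}
\bar e(A,B) \le 4d_1a^2+2a\gamma s \le \kappa^2a^2/2.
\end{equation}
Any $r+1$ pairwise unlinked sets would form a frame for $H$ in the blue graph, contradicting Corollary~\ref{cor:dense}. Hence, by~\eqref{eq:Chvatal}, the graph of links contains a path on $\ell := \lceil k/r \rceil$ vertices, say $U_1,\ldots,U_\ell$.

For $i < \ell$, let $A_i \subset U_i$ and $B_{i+1} \subset U_{i+1}$ be as in~\eqref{eq:link}, and let $B_1 \subset U_1$ and $A_\ell \subset U_\ell$ be arbitrary sets of size $2a$. For each $i$, choose disjoint sets $A_i' \subset A_i$ and $B_i' \subset B_i$ of size $a$, and put $U_i' := U_i \setminus (A_i' \cup B_i')$. Define
$$(V_1,\ldots,V_{3\ell}) := (B_1',U_1',A_1',B_2',U_2',A_2',\ldots,B_\ell',U_\ell',A_\ell').$$
All of these sets have size at least $a$. By~\eqref{eq:inside} and~\eqref{eq:link}, all pairs $(V_j,V_j)$ and $(V_j,V_{j+1})$ are therefore $d$-dense in the red graph.

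Take an ordering of $V(F)$ that witnesses its bandwidth, and cut it into consecutive intervals, the $j$th of length $\lfloor(1-d)|V_j|\rfloor$, until the vertices run out. There are enough intervals, since $(1-d)\ell s-3\ell \ge n$. Every interval except possibly the last has length at least $\beta n$, so each edge of $F$ lies within one interval or between two consecutive ones. Setting $W_x := V_j$ for each $x$ in the $j$th interval thus gives a frame for $F$ in the red graph, with sets of size $\Omega(N)$. By Corollary~\ref{cor:dense}, there is a red copy of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
We may assume that $\eps \le 1$ and $\Delta \ge v(H)$. Apply Proposition~\ref{prop:robust} with $\eps/3$ in place of $\eps$. Then apply Theorem~\ref{thm:transfer} to the resulting $K_N$, again with $\eps/3$, noting that $(1+\eps/3)^2 < 1+\eps$. Part $(a)$ with $(F_1,F_2) = (H,F)$ gives the first statement, and part $(b)$ with $(F_1,F_2) = (F,H)$ gives the second.
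\end{proof}

\section{Open Problems}\label{sec:open}

Our $1$-statements contain a logarithmic factor only when a large graph is strictly denser than all of the others. The factor comes from the union bound in Case~1 of the proof of Theorem~\ref{thm:transfer}, and we have not been able to remove it.

\begin{prob}
Does Theorem~\ref{thm:transfer}$(b)$ hold without the factor $\log n$?
\end{prob}

There is also a small gap in the $0$-statements. When the densest subgraphs of $F$ have unbounded size but $o(\log n)$ edges, Corollary~\ref{cor:zero} gives only the exponent of the threshold.

For cliques versus bounded-degree trees, the $\eps n$ additional vertices can be reduced to $O(1/p)$ once $p \gg n^{-2/(r+2)}$, see~\cite{M,AMP}. For graphs with short cycles we do not know what the answer should be.

\begin{prob}
Let $F$ be a connected $n$-vertex graph with bounded degree and bandwidth $o(n)$. For $p \gg n^{-1/m_2(K_{r+1},F)}$, find the order of the least $t$ such that $G(rn+t,p) \to (K_{r+1},F)$ with high probability.
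\end{prob}

Finally, it would be interesting to know whether the robustness assumed in Theorem~\ref{thm:transfer} comes for free. If it does, then sparse random graphs have asymptotically the same Ramsey numbers as complete graphs for all targets of bounded degree.

\begin{prob}
Given $\Delta$ and $\eps > 0$, is there an $\eta > 0$ such that $K_N$ is $\eta$-robustly Ramsey for $(F_1,F_2)$ whenever $F_1$ and $F_2$ have maximum degree at most $\Delta$ and $N \ge (1+\eps)R(F_1,F_2)$?
\end{prob}

\end{document}
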